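\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}\def\Z{{\bf Z}}\def\R{{\bf R}}
\def\h{\mathfrak h}\def\fd{\mathfrak d}\def\fa{\mathfrak a}\def\CC{{\cal C}}
\def\rad{{\rm rad}}\def\Tr{{\rm Tr}}\def\Hom{{\rm Hom}}
\def\la{\langle}\def\ra{\rangle}
\newcommand{\sect}[1]{\bigskip\centerline{\large\bf #1}\medskip}
\newenvironment{st}[1]{\par\medskip{\bf #1}\quad\em}{\par\medskip}
\newenvironment{pf}{\par{\bf Proof}\quad}{\hfill$\Box$\par\medskip}
\title{\bf Classification of irreducible Harish-Chandra modules for type $A$ EALAs with coordinates in irrational quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small {\bf Abstract:} Let $A$ be a quantum torus of rank $n\ge2$ in which some parameter is not a root of unity, and let $d\ge2$. We classify the irreducible modules with finite dimensional weight spaces over the extended affine Lie algebra obtained from $sl_d(A)$ by adding central elements and degree derivations. We assume neither integrability nor quasifiniteness, and the central charges are arbitrary. We first construct two classes of modules. One consists of the natural module, its dual and the twisted adjoint modules. The other consists of loop modules built from an exp-polynomial function and a weight module of a truncated current algebra. We then prove that, up to automorphisms and shifts, every nontrivial irreducible module belongs to one of these classes. For a generic torus of rank at least 3 the second class is empty.

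{\bf Keywords:} EALA, quantum torus, Harish-Chandra module, cuspidal module, exp-polynomial function.}

\sect{\S1\ \ Introduction}

Extended affine Lie algebras (EALAs) [1, 2] include the finite dimensional simple Lie algebras, in nullity 0, and the affine Kac--Moody algebras, in nullity 1. In higher nullity, those of type $A$ can have a quantum torus $A$ as coordinate algebra [3]. Call $A$ irrational if one of its parameters is not a root of unity. The algebras $sl_d(A)$ with $A$ irrational are exactly the centreless cores which are not finitely generated over their centroids [4]. In particular they are not multiloop algebras.

A basic problem for any EALA is to classify its irreducible Harish-Chandra modules, that is, the irreducible weight modules with finite dimensional weight spaces. In nullity 0 it was solved by Fernando [5] and Mathieu [6]. In nullity 1 it was solved by Futorny and Tsylke [7] at nonzero level and by Dimitrov and Grantcharov [8] in general. For quantum tori, the results known to us need extra hypotheses. Integrable modules are studied in [9--11], where [10, 11] treat rational tori. Highest weight modules of rank 2 tori are studied in [12]. The closest work is that of Lin and Su [13]. For $n=d=2$ they classified the irreducible quasifinite $\Z$-graded modules with nonzero central charges, and constructed $\Z^2$-graded modules from them. They left the uniformly bounded modules and the $\Z^2$-graded classification open.

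Here we classify all irreducible Harish-Chandra modules, for every irrational torus and every $d\ge2$. Irreducible quasifinite $\Z^n$-graded modules and irreducible integrable modules with finite dimensional weight spaces are special cases. The general problem is wider than both, because a root vector and its opposite may both act injectively. Then the homogeneous subspaces are infinite dimensional, and there is no highest weight vector for any Borel subalgebra. We work with the degree derivations only. If $A$ has a nontrivial centre, there are larger EALAs containing derivations of nonzero degree, and we do not treat these.

The paper is arranged as follows. In Section 2 we define the Lie algebra and show that an irreducible Harish-Chandra module is either a generalized highest weight module or bounded in the imaginary directions. In Section 3 we construct the two classes of modules and find when their weight spaces are finite dimensional. In Section 4 we classify the generalized highest weight modules. In Section 5 we classify the bounded modules and obtain Theorem 5.5 (the Main Theorem).

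Several ideas come from earlier work. Proposition 2.4 and Lemma 4.2 adapt arguments of [13, 16]. The exp-polynomial criterion follows [13--15], and loop modules go back to [17]. The use of injective root vectors is due to [5, 7, 8]. The dimension count in Lemma 5.2 is modelled on Joseph's proof of Bernstein's inequality (see [20]).

\sect{\S2\ \ Basics}

All vector spaces are complex. Fix $n,d\ge2$. Put $\Lambda=\Z^n$, with standard basis $e_1,\dots,e_n$, and $F=\{0,e_1,\dots,e_n\}$. The quantum torus $A$ has generators $t_i^{\pm1}$ and relations $t_it_j=q_{ij}t_jt_i$. We assume that $q=q_{12}$ is not a root of unity. Scale the monomials $t^m$ $(m\in\Lambda)$ so that $t^0=1$ and $t^{-m}=(t^m)^{-1}$. Then
$$t^mt^k=\kappa(m,k)\,t^kt^m$$
for an alternating bicharacter $\kappa$. Its radical $\rad=\{m\mid\kappa(m,\cdot)=1\}$ has infinite index in $\Lambda$. The centre $Z(A)$ is spanned by the $t^m$ with $m\in\rad$, and $[A,A]$ is spanned by the other monomials.

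Let $\Tr:gl_d(A)\to Z(A)$ be the matrix trace followed by the projection along $[A,A]$. Its kernel is $sl_d(A)=[gl_d(A),gl_d(A)]$. Following [3], set
$$L=sl_d(A)\oplus\CC\oplus D,\qquad \CC=\bigoplus_{m\in\rad}\CC_m,\qquad\CC_m=\C t^m\otimes(\C^n/\C m).$$
Here $D$ is spanned by the degree derivations $d_1,\dots,d_n$, and $\CC_m$ has degree $m$. The space $\CC$ is central in $L'=sl_d(A)\oplus\CC$, and for homogeneous $x,y\in sl_d(A)$,
$$[x,y]=xy-yx+\Tr(xy)\otimes\deg x .$$
The quotient of $L$ by $\bigoplus_{m\ne0}\CC_m$ is an EALA. It equals $L$ if $\rad=0$, which is always the case for $n=2$. The algebra of [13] is $L'$ with $n=d=2$.

Let $\h$ be the diagonal Cartan subalgebra of $sl_d(\C)$, and $I$ the identity matrix. An $L$-module is a {\em Harish-Chandra module} if $\h\oplus\CC_0\oplus D$ acts diagonally with finite dimensional weight spaces. Adding constants to the operators $d_i$ is called a {\em shift}. After a shift, an irreducible Harish-Chandra module has the form
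$$M=\bigoplus_{\lambda\in\h^*}M^\lambda,\qquad M^\lambda=\bigoplus_{m\in\Lambda}M_{\lambda,m}.$$
It is {\em trivial} if $L'M=0$. The real root vectors $E_{ij}(t^m)$, $i\ne j$, generate $L'$. They are ad-nilpotent, so each acts on $M$ either injectively or locally nilpotently. For $m\ne0$, let $\fd_m$ be the imaginary root space of degree $m$. It consists of $\CC_m$ and the diagonal matrices of degree $m$ in $sl_d(A)$.

Let $g$ be a diagonal matrix of monomials. Put $\delta_r=d_r(g)g^{-1}$, and let $\delta_r^0\in\h$ be its traceless part. The formulas
$$x\mapsto gxg^{-1}+\sum_r\Tr(\delta_rx)\otimes e_r,\qquad d_r\mapsto d_r-\delta_r^0$$
define an automorphism of $L$ fixing $\CC$. We call it a {\em spectral flow}. Twisting by it preserves Harish-Chandra modules.

\begin{st}{Lemma 2.1}Let $m\ne0$ and $k\in\Lambda$.

$(1)$ $E_{ij}(t^{m+k})\in[\fd_m,E_{ij}(t^k)]$ for $i\neq j$.

$(2)$ $\fd_m$ is spanned by the $[E_{ij}(t^{k'}),E_{ji}(t^{m-k'})]$ with $i\ne j$ and $k'\in k+F$.
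\end{st}
\begin{pf}
For (1), use $E_{ii}(t^m)-E_{jj}(t^m)$ if $m\in\rad$, and $E_{ii}(t^m)$ otherwise. The bracket in (2) is a nonzero multiple of
$$E_{ii}(t^m)-\kappa(m,k')E_{jj}(t^m)+\Tr(E_{ii}(t^m))\otimes k'.$$
If $m\notin\rad$, then $\kappa(m,k')$ takes at least two values. If $m\in\rad$, differences of these elements span $\CC_m$.
\end{pf}

\begin{st}{Lemma 2.2}Let $U$ be a weight module for $sl_2=\la e,h,f\ra$ on which $e$ is locally nilpotent. Then $f$ is injective on each weight space whose weight has positive real part. If the weight spaces are finite dimensional, then the weights in each coset of $2\Z$ are bounded above.
\end{st}
\begin{pf}
A nonzero weight vector killed by $f$ generates a finite dimensional module, so its weight is a nonpositive integer. If the weights in a coset were unbounded above, there would be $e$-singular vectors of arbitrarily large weight. Applying powers of $f$, we would find infinitely many Casimir eigenvalues in one weight space.
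\end{pf}

\begin{st}{Lemma 2.3}Let $M$ be an irreducible Harish-Chandra module. Let $\Lambda'\subset\Lambda$ be a subgroup containing $\rad$ with infinite index. If $\dim M_{\lambda,m}$ is bounded on each coset of $\Lambda'$ for each $\lambda$, then $t^m\otimes k$ acts as zero for all $m\in\rad$, $k\in\Lambda'$.
\end{st}
\begin{pf}
By linearity we may assume that $k$ has infinite order modulo $\rad$. The operator $c=t^m\otimes k$ is zero or bijective. Suppose it is bijective, and put $h=E_{11}-E_{22}$. For $i\ge1$, the operators $a_i=ht^{ik}$ and $b_i=c^{-1}ht^mt^{-ik}$ have degrees $ik$ and $-ik$. They generate a Heisenberg algebra with $[a_i,b_i]=2i$.

Take a weight vector $v$ which is an eigenvector of all $a_ib_i$. For each $i$, one of $a_i,b_i$ has all its powers nonzero on $v$. We make the same choice for infinitely many $i$. The monomials in these operators send $v$ to nonzero vectors with distinct joint eigenvalues. The number of monomials of a given degree is unbounded, a contradiction.
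\end{pf}

For a weight vector $v$, put
$$Z(v)=\{m\in\Lambda\mid E_{ij}(t^m)v=0\mbox{ for all }i\ne j\}.$$
By Lemma 2.1(1),
$$\fd_kv=0\ \Longrightarrow\ Z(v)+k\subset Z(v).\eqno(2.1)$$
A {\em cone} is a nonempty open convex subset of $\R^n$ stable under positive dilations. We say that a cone $\sigma$ {\em annihilates} $v$ if $Z(v)$ contains all lattice points of some translate of $\sigma$.

Suppose this holds for some $v\neq0$ in a nontrivial irreducible module $M$. Then $\sigma\ne\R^n$. By Lemma 2.1(2), all elements of $L'$ with degree in a smaller translate kill $v$. Commuting past root vectors, we see that $\sigma$ annihilates every weight vector of $M$.

\medskip{\bf Definition}\quad A nontrivial irreducible Harish-Chandra module $M$ is a {\em generalized highest weight module} if some cone annihilates its weight vectors. It is {\em bounded} if $\sup_m\dim M_{\lambda,m}<\infty$ for each $\lambda$. The bound may depend on $\lambda$.

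\begin{st}{Proposition 2.4}A nontrivial irreducible Harish-Chandra module is a generalized highest weight module or is bounded.
\end{st}
\begin{pf}
Let $m\notin F$. Suppose that $0\ne v\in M_{\lambda,m}$ is killed by all elements of $L'$ with degree in $F-m$. By (2.1), $Z(v)$ contains the semigroup generated by $F-m$. This finite set generates the group $\Lambda$. So the semigroup contains all lattice points of a translate of a cone, and $M$ is a generalized highest weight module.

If there is no such $v$, then a bounded number of root vectors embed $M_{\lambda,m}$ into a sum of copies of the spaces $M_{\lambda+\alpha,e}$. Here $e\in F$, and $\alpha$ is zero or a root of $sl_d$. Hence $M$ is bounded.
\end{pf}

\sect{\S3\ \ Two classes of irreducible Harish-Chandra modules}

On the first class $\CC$ acts as zero. Let $A^d$ be the space of columns, with $x\cdot v=xv$. Let $(A^d)^\vee$ be the space of rows, with $x\cdot v=-vx$. A character $\chi:\Lambda\to\C^*$ defines the automorphism $t^m\mapsto\chi(m)t^m$ of $A$. Let $G(\chi)$ be the space $gl_d(A)$ with the action
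$$x\cdot y=xy-y\chi(x).$$
Call $\chi$ {\em inner} if $\chi=\kappa(m,\cdot)$ for some $m\in\Lambda$.

\begin{st}{Proposition 3.1}The modules $A^d$, $(A^d)^\vee$, $sl_d(A)$, and $G(\chi)$ for $\chi$ not inner, are irreducible. If $\chi$ is inner, a shift of $G(\chi)$ is the direct sum of $sl_d(A)$ and trivial modules.
\end{st}
\begin{pf}
The first two are irreducible because $sl_d(A)$ generates the associative algebra $gl_d(A)$.

As an $sl_d(\C)$-module, $G(\chi)=(sl_d(\C)\otimes A)\oplus AI$. A submodule meeting the first summand contains some $E_{1d}(t^m)$. Applying the $E_{11}(t^k)$ with $k\notin\rad$, we see that it contains the whole first summand. The matrix trace of $E_{12}(t^k)\cdot E_{21}(t^{m-k})$ is a nonzero multiple of $(1-\chi(k)\kappa(m,k))t^m$. So the submodule also contains $t^mI$, unless $\chi=\kappa(-m,\cdot)$. A nonzero submodule of $AI$ contains some $t^mI$ killed by all real root vectors, and then $\chi$ is inner.

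For inner $\chi$, right multiplication by a monomial identifies a shift of $G(\chi)$ with $G(1)=sl_d(A)\oplus Z(A)I$. The argument above shows that $sl_d(A)$ is irreducible.
\end{pf}

We turn to the second class. An epimorphism $\ell:\Lambda\to\Z$ is {\em admissible} if $\kappa$ takes finitely many values on $\Lambda_0\times\Lambda_0$, where $\Lambda_0=\ker\ell$. Fix such an $\ell$, and $s\in\Lambda$ with $\ell(s)=1$. Let $A_0$ be the subtorus with degrees in $\Lambda_0$. Its centre $H$ is a Laurent polynomial algebra whose degrees form a subgroup $\Lambda_1\subset\Lambda_0$ of finite index $N^2$.

Since $A$ is irrational, the character $\kappa(\cdot,s)$ of $\Lambda_1$ has infinite order. Hence $\rad$ is a subgroup of infinite index in $\Lambda_1$. The map $\ell$ gives a grading $L=\bigoplus_{j\in\Z}L_j$, with $L_j=gl_d(A_0)t^{js}$ for $j\ne0$. The spaces $L_1$ and $L_{-1}$ generate $L_{>0}$ and $L_{<0}$. Indeed, if $\ell(m)\ge2$, there is $k$ with $\ell(k)=1$ and $\kappa(k,m)\ne1$, and brackets of matrices of degrees $k$ and $m-k$ give all matrices of degree $m$.

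Let $\CC^\ell$ be the span of the $t^m\otimes k$ with $m\in\rad$, $k\in\Lambda_0$. {\em In the rest of this section we work modulo $\CC^\ell$.} For $a\in H$ put $z(a)=[t^sI,t^{-s}aI]$. Thus
$$z(t^k)=(1-\kappa(k,s))\,t^kI\quad(k\notin\rad),\qquad z(t^k)=d\,t^k\otimes s\quad(k\in\rad).$$
Write $sl_d(A_0)=[gl_d(A_0),gl_d(A_0)]$. Then $gl_d(A_0)=sl_d(A_0)\oplus HI$ as $H$-modules, and
$$L_0':=L_0\cap L'=sl_d(A_0)\oplus z(H),$$
with $z(H)$ central. For $x\in L_1$ and $y\in L_{-1}$, write $xy=w+aI$ and $yx=w'+a'I$ with $w,w'\in sl_d(A_0)$ and $a,a'\in H$. Then $a'=t^{-s}at^s$, so
$$[x,y]=w-w'+z(a).\eqno(3.1)$$

Let $T$ be a module over $L_0$ or $L_0'$. Let $L_{>0}$ act on it by zero, induce to $L$ or $L'$, and factor out the largest $\Z$-graded submodule meeting $T$ in zero. The result is denoted by $M(T)=\bigoplus_{j\le0}M(T)_j$. The construction commutes with direct sums, and $M(T)$ is irreducible as a graded module if $T$ is irreducible.

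A linear function $\Psi$ on $H$ is {\em exp-polynomial} if it vanishes on an ideal of finite codimension. An irreducible $sl_d(A_0)$-module $V$ is a {\em top module} if it has finite dimensional $\h$-weight spaces and is killed by $\fa\,sl_d(A_0)$ for some ideal $\fa\subset H$ of finite codimension. Let $V_\Psi$ be the $L_0'$-module $V$ on which $z(a)$ acts by $\Psi(a)$.

Put $S=H/\fa$. Since $A_0$ is an Azumaya algebra over $H$, we have $A_0/\fa A_0\cong M_N(S)$. So top modules are modules over the truncated current algebra $sl_{dN}\otimes S$. To list them we use three known facts.
\begin{itemize}\itemsep0pt
\item The {\em cuspidal} $sl_r$-modules, that is, the irreducible ones with finite dimensional weight spaces and injective root vectors, are classified in [6].
\item An irreducible $sl_r\otimes S$-module with uniformly bounded weight multiplicities is a tensor product of irreducible evaluation modules at distinct maximal ideals, of which at most one is infinite dimensional [19].
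\item An infinite dimensional finitely generated $sl_r$-module has Gelfand--Kirillov dimension at least $r-1$. This is the Gabber--Joseph inequality [20, Ch.~9], since nonzero nilpotent orbits have dimension at least $2r-2$.
\end{itemize}

\begin{st}{Proposition 3.2}The top modules over $sl_{dN}\otimes S$ are exactly the following. Split $\{1,\dots,d\}$ into an ordered sequence of blocks of sizes $r_b$, all equal to $1$ if $N>1$. For each block choose a tensor product $V_b$ of irreducible evaluation modules of $sl_{r_bN}\otimes S$ at distinct maximal ideals. All factors are finite dimensional, except that exactly one is cuspidal when $r_b>1$. Choose a character $\psi$ of the centre of the block diagonal subalgebra. Then $V$ is the irreducible quotient of the module induced from $\psi\otimes\bigotimes_bV_b$ over the block upper triangular subalgebra.
\end{st}
\begin{pf}
These modules have finite dimensional weight spaces by the PBW theorem.

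Conversely, let $V$ be a top module. Write $i\to j$ if $E_{ij}(1)$ is injective on $V$. By Lemma 2.2, this holds exactly when some string of weights in the direction of that root is unbounded. So the relation is transitive. Take as blocks the classes of mutually related indices, ordered so that no root above the diagonal blocks is injective.

Let $\mathfrak n$ be the nilradical of the block upper triangular subalgebra. For a weight vector $v$, the PBW theorem shows that $U(\mathfrak n)v$ has finitely many weights. Hence $V^{\mathfrak n}\ne0$. This is an irreducible module over the block diagonal subalgebra, and it determines $V$. Its weight spaces are finite dimensional, so it has the form $\psi\otimes\bigotimes_bV_b$.

If $r_b=1$, then $V_b$ is finite dimensional. If $r_b>1$, all $E_{ij}(1)$ in the block are injective, so $V_b$ has constant multiplicities on a coset of a lattice of rank $r_b-1$. A nonzero cyclic $sl_{r_bN}$-submodule is then infinite dimensional, with Gelfand--Kirillov dimension at most $r_b-1$. Thus $N=1$, and [19] gives the form of $V_b$.
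\end{pf}

\begin{st}{Theorem 3.3}Let $\b{T}$ be an irreducible $L_0'$-module with finite dimensional $\h$-weight spaces. The spaces $M(\b{T})_j^\lambda$ are all finite dimensional if and only if $\b{T}\cong V_\Psi$ for a top module $V$ and an exp-polynomial function $\Psi$.
\end{st}
\begin{pf}
``$\Longrightarrow$''. Fix $\b{T}^\lambda\ne0$. The elements of $L_{-1}$ killing $\b{T}^\lambda$ form a subspace of finite codimension. It is stable under ${\rm ad}\,z(H)$, hence under right multiplication by $t^k$ for $k\in\Lambda_1\setminus\rad$. These monomials generate $H$. So the subspace contains $L_{-1}\fa$ for an ideal $\fa$ of finite codimension.

As $L_{-1}\fa$ is stable under ${\rm ad}\,L'_0$, it kills all of $\b{T}$. Therefore so does $[L_1,L_{-1}\fa]$. This space contains $z(\fa)$ and the elements $E_{ij}(b)=[E_{ii}(t^s),E_{ij}(t^{-s}b)]$, $b\in\fa A_0$. The latter generate the ideal $\fa\,sl_d(A_0)$.

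``$\Longleftarrow$''. Choose one ideal $\fa$ which works for both $V$ and $\Psi$. Fix $j\ge1$, and put $\mathfrak b=\prod_{|r|\le2j}t^{rs}\fa t^{-rs}$. The space $M(V_\Psi)_{-j}$ is spanned by the vectors $y_1\cdots y_jv$ with $y_i\in L_{-1}$, $v\in V$. Since $L_{-1}/L_{-1}\mathfrak b$ is finite dimensional, it suffices to show that such a vector is zero if some $y_i$ lies in $L_{-1}\mathfrak b$. For this we must show that
$$x_1\cdots x_jy_1\cdots y_jv=0\qquad\mbox{for all }x_1,\dots,x_j\in L_1 .$$
By the PBW theorem, the left side is a sum of products of Lie monomials of degree zero applied to $v$, each letter occurring once in each product. The monomial containing $y_i$ is a combination of brackets $[x,y]$ with $x\in L_1$, $y\in L_{-1}$. Here the matrices $xy$ and $yx$ are combinations of products of at most $2j$ letters, one of which is $y_i$. By the choice of $\mathfrak b$, both lie in $\fa\,gl_d(A_0)$. By (3.1), $[x,y]$ kills $V_\Psi$.
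\end{pf}

For an $L_0'$-module $\b{T}$ with an $\h$-weight decomposition, define the loop module
$${\cal M}(\b{T})=\bigoplus_{m\in\Lambda}M(\b{T})_{\ell(m)}\otimes u^m .$$
An element $x\in L'$ of degree $k$ acts by $x(v\otimes u^m)=xv\otimes u^{m+k}$, and $D$ acts by degrees. The top layer is $\b{T}\otimes\C[\Lambda_0]$. It generates the module, and no nonzero vector below it is killed by $L_{>0}$. Hence
$${\cal M}(\b{T})=M(\b{T}\otimes\C[\Lambda_0]).\eqno(3.2)$$

\begin{st}{Lemma 3.4}Let $T$ be an irreducible weight $L_0$-module with $L_0'T\ne0$, such that $M(T)$ is a Harish-Chandra module. Then the shifts of $T$ by $\Lambda_0$ fall into finitely many isomorphism classes. Moreover, there is an irreducible $L_0'$-module $\b{T}$ with finite dimensional $\h$-weight spaces such that $\b{T}\otimes\C[\Lambda_0]$ is a finite direct sum of shifts of $T$.
\end{st}
\begin{pf}
Each $z(t^k)$ is zero or bijective on $T$. Let $\Lambda_T\subset\Lambda_1$ be the subgroup generated by the $k$ for which it is bijective.

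{\bf Step 1.} {\em $T$ has a nonzero $L_0'$-quotient with finite dimensional $\h$-weight spaces.}

If $\Lambda_T$ has finite index, choose linearly independent $k_1,\dots,k_{n-1}$ with $z(t^{k_i})$ bijective. Then $T$ is graded, hence free, over the Laurent algebra of these operators. The quotient $T/\sum_i(z(t^{k_i})-1)T$ has the required properties.

Otherwise choose linearly independent $k_1,\dots,k_{n-1}\in\Lambda_1\setminus(\Lambda_T\cup\rad)$. Put $W=M(T)_{-1}=L_{-1}T$. It is nonzero, since $[L_1,L_{-1}]$ generates $L_0'$. The elements $t^{\pm k_i}I$ kill $T$. So suitable multiples of them act on $W$ by mutually inverse operators $w_i^{\pm1}$, with $w_i(yv)=(yt^{k_i})v$ for $y\in L_{-1}$, $v\in T$. These operators commute with $L_0'$. Set
$$\b{W}=W\Big/\sum_i(w_i-1)W,\qquad E=L_{-1}\Big/\sum_iL_{-1}(t^{k_i}-1).$$
Then $\b{W}$ is nonzero with finite dimensional $\h$-weight spaces, and $E$ is finite dimensional. The surjection $E\otimes T\to\b{W}$ gives a nonzero $L_0'$-homomorphism $T\to\Hom(E,\b{W})$. Its image is the required quotient.

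{\bf Step 2.} Since $T$ is cyclic over $L_0'$, it has an irreducible quotient $\b{T}$ with finite dimensional $\h$-weight spaces. Then $T$ embeds in $\b{T}\otimes\C[\Lambda_0]$, and the latter is the sum of the irreducible submodules $Tu^k$, $k\in\Lambda_0$. Let $\Lambda'=\{k\mid Tu^k\cong T\}$. Each weight space is finite dimensional. So each isomorphism class has finite multiplicity, and the degrees occurring in any $T^\lambda$ lie in finitely many cosets of $\Lambda'$. It remains to show that $\Lambda'$ has finite index in $\Lambda_0$.

{\bf Step 3.} Suppose that $sl_d(A_0)T\ne0$. Then some $E_{ij}(t^k)$ is nonzero on some $T^\lambda$. By Lemma 2.1(1), this holds for every $k\in\Lambda_0$. Hence every $k\in\Lambda_0$ is the difference of a degree in $T^{\lambda+\epsilon_i-\epsilon_j}$ and a degree in $T^\lambda$. By Step 2, $\Lambda'$ has finite index.

Now suppose that $sl_d(A_0)T=0$. Then some $z(t^{k_0})$ is bijective. As $\Lambda_T\subset\Lambda'$, it suffices to show that $\Lambda_T$ has finite index. If not, take $k\in\Lambda_1$ of infinite order modulo $\Lambda_T$. For $a\in H$, the elements $e(a)=E_{12}(at^s)$, $f(a)=E_{21}(t^{-s}a)$ and $h(a)=[e(a),f(1)]$ span a copy of $sl_2\otimes H$. By (3.1), $h(a)$ acts on $T$ as $z(a)/d$. For $v\in T$,
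$$e(a')e(b')f(a)f(b)v=\big(h(a'a)h(b'b)+h(a'b)h(b'a)-2h(a'b'ab)\big)v.$$
Put $x=t^k$, $y=t^{k_0}$, and take $v$ to be a nonzero weight vector. For $i,i'\ge1$ we get
$$e(yx^{-i'})e(yx^{i'})f(x^i)f(x^{-i})v=\delta_{ii'}h(y)^2v-2h(y^2)v .$$
Apply these operators to a finite relation $\sum\gamma_if(x^i)f(x^{-i})v=0$. Large $i'$ gives $(\sum\gamma_i)h(y^2)v=0$, and then the other $i'$ give $\gamma_{i'}=0$. So one weight space of $M(T)$ contains infinitely many independent vectors, a contradiction.
\end{pf}

\begin{st}{Theorem 3.5}$(1)$ Let $V$ be a top module and $\Psi$ an exp-polynomial function, not both trivial. Then ${\cal M}(V_\Psi)$ is a finite direct sum of shifts of one nontrivial irreducible Harish-Chandra module. We denote this module, defined up to shift, by $M(\ell,V,\Psi)$.

$(2)$ Every nontrivial irreducible Harish-Chandra module of the form $M(T)$, with $\CC^\ell T=0$, is a shift of some $M(\ell,V,\Psi)$.
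\end{st}
\begin{pf}
(2) By Lemma 3.4 and (3.2), ${\cal M}(\b{T})$ is a finite direct sum of shifts of $M(T)$. So $M(\b{T})$ has finite dimensional weight spaces in each degree, and Theorem 3.3 applies.

(1) By Theorem 3.3, ${\cal M}(V_\Psi)$ is a Harish-Chandra module. By (3.2), it suffices to decompose ${\cal T}=V_\Psi\otimes\C[\Lambda_0]$.

Suppose that $V$ is trivial. The values $\Psi(t^k)$ satisfy a two-sided linear recurrence in every direction. So the set $\{k\mid\Psi(t^k)\ne0\}$ lies in no closed half-space. It therefore generates a subgroup of finite index as a monoid. The cosets of this subgroup give the decomposition.

Suppose that $V$ has a weight $\lambda\ne0$. Every irreducible subquotient $T$ of $\cal T$ with $T^\lambda\ne0$ has a shift meeting the finite dimensional space ${\cal T}_{\lambda,0}$. By Lemma 3.4 it has finitely many shifts up to isomorphism. So these $T$ form finitely many isomorphism classes. Choose a finite set $K\subset\Lambda_0$ such that each of them has a weight in $\{\lambda\}\times K$.

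Take a nonzero submodule ${\cal T}'$ minimizing $\sum_{k\in K}\dim{\cal T}'_{\lambda,k}$. Every nonzero submodule of ${\cal T}'$ contains ${\cal T}'^\lambda$. This space is nonzero, since ${\cal T}'$ maps onto $V$ under $u^k\mapsto1$. So it generates an irreducible submodule. Its shifts span $\cal T$, and finitely many of them give a direct decomposition.
\end{pf}

\sect{\S4\ \ Classification of the generalized highest weight modules}

In this section $M$ is a generalized highest weight module, and the cone $\sigma$ annihilates its weight vectors.

\begin{st}{Lemma 4.1}There is a linear function $\ell:\R^n\to\R$, positive on $\sigma$, such that for every nonzero weight vector $v$,
$$\ell(m)<0\ \Longrightarrow\ \fd_mv\ne0.\eqno(4.1)$$
\end{st}
\begin{pf}
Let $K$ be the set of $k\ne0$ such that $\fd_k$ kills some nonzero weight vector. If $k\in K$, then by (2.1) the cone $\sigma+\R_{\ge0}k$ annihilates that vector, and hence all weight vectors. Repeating this, we find that $\sigma+\sum_i\R_{\ge0}k_i\ne\R^n$ for every finite family $k_i\in K$. So the convex cone generated by $\sigma$ and $K$ is proper. Choose $\ell\ne0$ nonnegative on it.
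\end{pf}

\begin{st}{Lemma 4.2}For each $\lambda$, the function $\ell$ is bounded above on the degrees of $M^\lambda$.
\end{st}
\begin{pf}
Fix $b\in\sigma\cap\Lambda$. Since $M_{\lambda,0}$ is finite dimensional, there is $a\in\R^n$ such that all real root vectors with degree in $a+\sigma$ kill it.

Let $w\in M_{\lambda,rb}$ with $r\ge1$. Then $\fd_{-rb}w\subset M_{\lambda,0}$. By Lemma 2.1(1), if $m\in Z(w)\cap(a+\sigma)$, then $m-rb\in Z(w)$. Now let $m$ be a lattice point of $a-rb+\sigma$. Then $m+jrb\in a+\sigma$ for all $j\ge1$, and $m+jrb\in Z(w)$ for large $j$. Descending on $j$ gives $m\in Z(w)$.

For large $r$, the set $a-rb+\sigma$ contains $F$ and $-b-F$. Then $\fd_{-b}w=0$ by Lemma 2.1(2), and $w=0$ by (4.1). Thus $M_{\lambda,rb}=0$. If $M_{\lambda,m}\ne0$, then $\fd_{rb-m}$ kills this space, so $\ell(m)\le\ell(rb)$ by (4.1).
\end{pf}

\begin{st}{Lemma 4.3}A positive multiple of $\ell$ is an admissible epimorphism $\Lambda\to\Z$.
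\end{st}
\begin{pf}
Put $\Lambda'=\Lambda$ if $\ell(\Lambda)$ is dense in $\R$, and $\Lambda'=\Lambda\cap\ker\ell$ otherwise. It suffices to show that $\kappa$ takes finitely many values on $\Lambda'\times\Lambda'$, since this also excludes the dense case. Suppose not, and write $\kappa_a=\kappa(a,\cdot)|_{\Lambda'}$.

The group $\Lambda'$ has bases on which $|\ell|$ is arbitrarily small. So if an open slab $\{c_1<\ell<c_2\}$ contains a lattice point $j_0$, it contains arbitrarily large boxes in $j_0+\Lambda'$, with respect to suitable bases. This has two consequences.
\begin{itemize}\itemsep0pt
\item[(a)] As $a$ runs over the lattice points of the slab, $\kappa_a$ takes infinitely many values.
\item[(b)] A linear combination of characters of $\Lambda$ which vanishes on the slab vanishes on $j_0+\Lambda'$.
\end{itemize}

After a shift, take $0\ne v\in M_{\lambda,0}$. Choose $m\in\Lambda$ with $\ell(m)=6R$, where $R$ is large. We may assume that $M_{\lambda,k}=0$ for $\ell(k)>R$, and that the slabs
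$$J=\{5R<\ell<6R\},\qquad J'=\{-4R<\ell<-2R\}$$
contain lattice points. By (a), we can choose $a_1,a_2,\ldots\in J'\cap\Lambda$ successively so that, with $b_i=-m-a_i\in J'$, each $\kappa_{a_i}$ differs from $1$, from $\kappa_{-m}$, from all $\kappa_{b_{i'}}$, and from the other $\kappa_{a_{i'}}$. In particular $a_i,b_i\notin\rad$. Put
$$v_i=(t^{a_i}I)(t^{b_i}I)v\in M_{\lambda,-m},\qquad P_i(j)=c_i(1-\kappa(a_i,j))(1-\kappa(b_i,j+a_i)),$$
where $t^{a_i}t^{b_i}=c_it^{-m}$.

Let $j\in J\cap\Lambda$. If $j$ or $j-m$ lies in $\rad$, then $P_i(j)=0$. Otherwise, let $h$ be any diagonal complex matrix. Since $\ell$ exceeds $R$ at $j$, $j+a_i$ and $j+b_i$,
$$(ht^j)v_i=[[ht^j,t^{a_i}I],t^{b_i}I]v=P_i(j)\,(ht^jt^{-m})v.$$
Now $\ell(j-m)<0$. So by (4.1), a relation $\sum\gamma_iv_i=0$ gives $\sum\gamma_iP_i(j)=0$ on $J\cap\Lambda$. By (b), the coefficient of $\kappa_{a_i}$ in this sum vanishes, that is, $\gamma_i=0$. Hence $M_{\lambda,-m}$ is infinite dimensional, a contradiction.
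\end{pf}

We now take $\ell$ admissible and use the notation of Section 3. Write $M^\lambda_j=\bigoplus_{\ell(m)=j}M_{\lambda,m}$.

\begin{st}{Lemma 4.4}We have $\CC^\ell M=0$. After twisting by a spectral flow, $M$ contains a nonzero weight vector killed by $L_{>0}$.
\end{st}
\begin{pf}
If $\ell(m')<\ell(m)$, then (4.1) embeds $M_{\lambda,m}$ in $\Hom(\fd_{m'-m},M_{\lambda,m'})$. So the multiplicities are bounded on each coset of $\Lambda_0$, and Lemma 2.3 gives $\CC^\ell M=0$.

Let $\alpha=\epsilon_i-\epsilon_{i'}$ be a root of $sl_d$, and $j\in\Z$. Call $(\alpha,j)$ {\em injective} if $E_{ii'}(t^m)$ is injective for some $m$ with $\ell(m)=j$.

\smallskip{\bf Claim.} {\em If $(\alpha,j)$ is not injective, then for all $\lambda$ and $p$ we have $M^{\lambda+r\alpha}_{p+rj}=0$ for large $r$.}

For $\ell(m)=j$, the elements $E_{ii'}(t^m)$ and $E_{i'i}(t^{-m})$ generate a copy of $sl_2$. Since $\CC^\ell M=0$, the action of its coroot does not depend on $m$. By Lemma 2.2, for large $r$ all these $E_{i'i}(t^{-m})$ are injective on $M^{\lambda+(r+1)\alpha}$. Fix $k,m_0$ with $\ell(k)=p$, $\ell(m_0)=j$. If $M^{\lambda+(r+1)\alpha}_{p+(r+1)j}\ne0$, a suitable choice of $m$ shows that $M_{\lambda+r\alpha,k+rm_0}\ne0$. This is impossible for large $r$, by Lemma 2.2 for the copy of $sl_2$ attached to $m_0$. The claim follows.\smallskip

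By Lemma 4.2, $(\alpha,j)$ is not injective for large $j$. Form a directed graph on $\{1,\dots,d\}$ with an edge from $i$ to $i'$ of weight $j$ whenever $(\epsilon_i-\epsilon_{i'},j)$ is injective. A cycle of positive weight would give an injective operator on $M^\lambda$ raising $\ell$. This contradicts Lemma 4.2. So the maximal weight $\phi_i$ of a path ending at $i$ is a finite integer, where the empty path is allowed. Every edge satisfies $j+\phi_i-\phi_{i'}\le0$. Twisting by the spectral flow of ${\rm diag}(t^{\phi_1s},\dots,t^{\phi_ds})$ or its inverse, we may assume that no $(\alpha,j)$ with $j>0$ is injective.

Let $v\ne0$ be a weight vector. By Lemma 4.2, $L_jv=0$ for $j>C$, say. By the PBW theorem, $U(L_{>0})v$ is spanned by ordered monomials in the finitely many spaces of type $(\alpha,j)$, where $0<j\le C$ and $\alpha$ is a root or zero. Each such space can be applied only boundedly often to a given $M^\lambda_p$. This follows from the claim if $\alpha\ne0$, and from Lemma 4.2 if $\alpha=0$. Hence $\ell$ is bounded above on the degrees of $U(L_{>0})v$. A weight vector of maximal $\ell$-degree is killed by $L_{>0}$.
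\end{pf}

By Lemma 4.4, a shift of the twisted module is $M(T)$, where $T$ is its top layer. Theorem 3.5(2) now gives the following.

\begin{st}{Theorem 4.5}Up to a spectral flow and a shift, every generalized highest weight module is isomorphic to some $M(\ell,V,\Psi)$.
\end{st}

\sect{\S5\ \ The bounded modules and the Main Theorem}

Let $M$ be a bounded module. By Lemma 2.3, $\CC M=0$. We first show that $M$ is integrable, using only the subtorus $B$ generated by $t_1^{\pm1},t_2^{\pm1}$.

Let $B_r\subset B^{\otimes r}$ be the algebra of symmetric tensors. For $x\in A$ put $\Delta(x)=\sum1\otimes\cdots\otimes x\otimes\cdots\otimes1$. The {\em size} of an element of $B^{\otimes r}\rtimes S_r$ is the largest absolute value of an exponent in it. An element of $B_r$ of size at most $R$ is a combination of products of at most $r$ elements $\Delta(t^k)$, each of size at most $rR$.

\begin{st}{Lemma 5.1}For each $r$ there is a constant $c$ with the following property. If $0\ne y\in B^{\otimes r}\rtimes S_r$ has size at most $R$, where $R\ge1$, then $1=\sum x_iyx_i'$ for some $x_i,x_i'$ of size at most $cR$. The same holds in $B_r$.
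\end{st}
\begin{pf}
First let $y\in B^{\otimes r}$. Conjugation by each of the $2r$ generators is diagonal on the monomials of size at most $R$, with at most $2R+1$ eigenvalues. The joint eigenvalues separate the monomials, because $q$ is not a root of unity. So polynomials of degree at most $2R$ in these conjugations isolate one monomial of $y$. We then multiply by its inverse.

Next let $y=\sum y_\pi\pi$. By the first case we may arrange $y_1=1$, without increasing the number of terms and with the size still $O(R)$. If $y_\pi\ne0$ for some $\pi\ne1$, take a generator $t$ with $\pi(t)\ne t$. Then $ty_\pi\ne y_\pi\pi(t)$, as one sees by comparing degrees. So $ty-yt$ is nonzero and has fewer terms. After at most $r!$ such steps we reach $1$.

Finally, let $y\in B_r$, and let $\varepsilon$ be the symmetrizer. Multiply a relation $1=\sum x_iy\varepsilon x_i'$ by $\varepsilon$ on both sides, and use $\varepsilon(B^{\otimes r}\rtimes S_r)\varepsilon=B_r\varepsilon$.
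\end{pf}

\begin{st}{Lemma 5.2}$E_{ij}(1)^3M=0$ for $i\ne j$.
\end{st}
\begin{pf}
Identify $S^3(E_{ij}(B))\subset U(L)$ with $B_3$. For $0\ne k\in\Z^2$, the operators ${\rm ad}\,E_{ii}(t^k)$ and $-{\rm ad}\,E_{jj}(t^k)$ become left and right multiplication by $\Delta(t^k)$.

Fix $(\lambda,m_0)$. Let $K(R)$ be the space of $P\in B_3$ killing $M_{\lambda,m_0+m}$ for all $m\in\Z^2$ with $|m|\le R$, in the maximum norm. Multiplication by $\Delta(t^k)$ on either side maps $K(R+|k|)$ into $K(R)$. By Lemma 5.1, there is a constant $c'$ such that $1\in K(0)$ whenever $K(c'R)$ contains a nonzero element of size at most $R$.

The elements of $B_3$ of total degree zero and size at most $R$ form a space whose dimension is of order $R^4$. Since $M^\lambda$ and $M^{\lambda+3(\epsilon_i-\epsilon_j)}$ have bounded multiplicities, membership in $K(c'R)$ imposes only $O(R^2)$ linear conditions on this space. For large $R$ there is a nonzero solution. Hence $E_{ij}(1)^3M_{\lambda,m_0}=0$.
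\end{pf}

So $M$ is a sum of finite dimensional $sl_d(\C)$-modules, and it has finitely many $\h$-weights. Let $\lambda$ be a maximal one. Then $\lambda(E_{ii}-E_{jj})\in\{0,1,2\}$ for $i<j$. The space $T=M^\lambda$ is irreducible over the algebra spanned by $D$ and the diagonal matrices in $sl_d(A)$, and it determines $M$.

\begin{st}{Lemma 5.3}There are commuting graded actions $\rho$ of $A$ and $\rho'$ of $A^{\rm op}$ on $T$, each either zero or unital and associative, such that ${\rm diag}(a_1,\dots,a_d)\in sl_d(A)$ acts on $T$ as $\rho(a_1)-\rho'(a_d)$.
\end{st}
\begin{pf}
Extend the action to $gl_d(A)=sl_d(A)\oplus Z(A)I$ by letting $Z(A)I$ act as zero. Let $\pi_i(a)$ be the action of $E_{ii}(a)$ on $T$. Call $i$ {\em active} if $\pi_i([A,A])\ne0$. In that case $\pi_i([A,A])T=T$, by irreducibility.

Call a monomial {\em generic} if the class of its degree in $\Lambda/\rad$ avoids a given finite set, which may depend on earlier choices. As $\Lambda/\rad$ is infinite, every noncentral monomial is a multiple of a commutator of two generic ones. So for $i$ active and $X\in{\rm End}\,T$,
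$$X\pi_i(y)=0\ \mbox{ for all generic }y\quad\Longrightarrow\quad X=0.\eqno(5.1)$$

Let $h:A\to{\rm End}\,T$ be linear, and suppose that the $h(b^k)$ commute for each fixed $b$. Define symmetric multilinear maps $\la x_1,\dots,x_r\ra_h$ by polarizing
$$\sum_{r\ge0}\la b,\dots,b\ra_h\,\frac{u^r}{r!}=\exp h(\log(1+ub)).$$
If $h$ is a Lie homomorphism, then $\la x\ra_h=h(x)$ and
$$\la x,y\ra_h=h(x)h(y)-h(xy),\qquad\la x,y,w\ra_h=h(x)\la y,w\ra_h-\la xy,w\ra_h-\la y,xw\ra_h.\eqno(5.2)$$
For a Lie antihomomorphism the same formulas hold with the product of $A^{\rm op}$.

Fix $i<j$, and put $p=\lambda(E_{ii}-E_{jj})\le2$, $\pi=\pi_i$ and $\pi'=-\pi_j$. For $m\in\Lambda$ and $b\in A$, the elements $e(a)=E_{ij}(at^m)$ and $f(a)=E_{ji}(t^{-m}a)$, $a\in\C[b]$, generate a copy of $sl_2\otimes\C[b]$. Its Cartan part acts on $T$ by $h_m(a)=\pi(a)+\pi'(t^{-m}at^m)$. Garland's identity [18], which is easily checked for $r\le3$, gives
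$$e(1)^rf(b)^rv=r!\,\la b,\dots,b\ra_{h_m}v\qquad(v\in T).$$
Since $\lambda-(p+1)(\epsilon_i-\epsilon_j)$ is not a weight, we obtain
$$\la x_1,\dots,x_{p+1}\ra_{h_m}=0.\eqno(5.3)$$

{\bf Case 1.} {\em $j$ is inactive.} Then $h=h_0=\pi_i-\pi_j$ is a Lie homomorphism with $h(1)=p$. If $p=0$, then $h=0$. If $p=1$, then $h$ is a unital associative action, by (5.2) and (5.3).

Suppose that $p=2$. Consider the map $B_2\to{\rm End}\,T$ sending $y\otimes w+w\otimes y$ to $\la y,w\ra_h$. It sends $1$ to $1$. By (5.2) and (5.3), it intertwines left multiplication by $\Delta(x)$ with left multiplication by $h(x)$. So $T$ is a graded $B_2$-module.

By Lemma 5.1, we can write $1=\sum c_k\varepsilon c_k'$ with $c_k,c_k'\in B^{\otimes2}$. Hence the $c_k$ generate $B^{\otimes2}$ as a right $B_2$-module. So $B^{\otimes2}\otimes_{B_2}T$ has finite dimensional homogeneous components, and it contains $T$ as a summand. The units $t_1\otimes t_1^{-1}$ and $t_2\otimes t_2^{-1}$ preserve each component and commute up to $q^2$. Taking determinants shows that $q$ is a root of unity. Thus $p=2$ is impossible.

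{\bf Case 2.} {\em $i$ is inactive.} In the same way, $\pi_i-\pi_j$ is zero or a unital associative action of $A^{\rm op}$.

{\bf Case 3.} {\em Both $i$ and $j$ are active.} Take the $x_k$ to be monomials, and write $m_S=\sum_{k\in S}\deg x_k$. Then (5.3) reads
$$\sum_{S\subset\{1,\dots,p+1\}}\kappa(m_S,m)\,\la x_k:k\notin S\ra_\pi\,\la x_k:k\in S\ra_{\pi'}=0\qquad(m\in\Lambda).$$
By independence of characters, the partial sum over the $S$ with $m_S$ in a given class modulo $\rad$ vanishes at $m=0$.

If $p=0$, this gives $\pi(x_1)=0$ for all noncentral $x_1$. If $p=1$, it gives $\pi(x_1)\pi'(x_2)=0$ for $x_1$ noncentral and $x_2$ generic, so again $\pi(x_1)=0$ by (5.1). As $i$ is active, we conclude that $p=2$.

Let $x_1,x_2,x_1x_2$ be noncentral and $x_3$ generic. The class of $\deg x_3$ gives $\la x_1,x_2\ra_\pi\pi'(x_3)=0$. By (5.1),
$$\pi(x_1)\pi(x_2)=\pi(x_1x_2).$$
Put $\rho(x)=\pi(x)$ for a noncentral monomial $x$. For a central monomial $w$, put $\rho(w)=\pi(x)\pi(x^{-1}w)$, with $x$ any noncentral monomial. Then $\rho(x)\pi(y)=\pi(xy)$ for every monomial $x$ and generic $y$. By (5.1), $\rho$ is a well defined unital associative action of $A$. Likewise, $\pi'|_{[A,A]}$ extends to a unital associative action $\rho'$ of $A^{\rm op}$.

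Finally, take $x_1=w$ central, $x_2$ noncentral and $x_3$ generic. The class of $\deg x_3$ gives
$$\big(\pi(w)-\rho(w)+\pi'(w)-\rho'(w)\big)\rho(x_2)\rho'(x_3)=0.$$
So $\pi_i-\pi_j=\rho+\rho'$ on all of $A$.

\smallskip
In every case, an active index paired with a larger index satisfies $\pi_i(x)^2=\pi_i(x^2)\ne0$ for monomials $x$ of infinite order modulo $\rad$. Paired with a smaller index, it satisfies $\pi_i(x)^2=-\pi_i(x^2)$. So only $1$ and $d$ can be active.

For $d\ge3$, take $\rho=\pi_1-\pi_2$ and $\rho'=\pi_2-\pi_d$. By Case 1, $\pi_j=\pi_2$ for $1<j<d$, since a unital associative action cannot kill $[A,A]$. As $\sum a_i\in[A,A]$ and $\pi_2([A,A])=0$, the lemma follows. For $d=2$, it follows directly from the three cases.
\end{pf}

\begin{st}{Theorem 5.4}Up to a shift, a bounded module is one of the irreducible modules of Proposition 3.1.
\end{st}
\begin{pf}
Since $M$ is nontrivial, $\rho$ and $\rho'$ are not both zero. If $\rho'=0$, then $T$ is a graded irreducible $A$-module. So it is a shift of $A$, which is the highest $\h$-weight space of $A^d$. Hence $M\cong A^d$ up to a shift. If $\rho=0$, we get $(A^d)^\vee$ in the same way.

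If both are unital, the operators $\rho(t^m)\rho'(t^{-m})$ have degree zero and form a representation of the group $\Lambda$. They have a common eigenvector $v$ in a weight space. Then $T=\rho(A)v\cong A$, with $\rho'$ acting by right multiplication twisted by a character $\chi$. This is the highest $\h$-weight space $E_{1d}(A)$ of $G(\chi)$. Now apply Proposition 3.1.
\end{pf}

Proposition 2.4 and Theorems 3.5, 4.5 and 5.4 together give our main result.

\begin{st}{Theorem 5.5 (Main Theorem)}Let $A$ be an irrational quantum torus of rank $n\ge2$, and let $d\ge2$. Up to shifts, the irreducible Harish-Chandra $L$-modules are exactly the following.
\begin{itemize}\itemsep0pt
\item[$(1)$] The trivial module, $A^d$, $(A^d)^\vee$, the adjoint module $sl_d(A)$, and $G(\chi)$ for $\chi$ not inner.
\item[$(2)$] The twists by spectral flows of the modules $M(\ell,V,\Psi)$. Here $\ell$ is admissible, $V$ is one of the modules of Proposition 3.2, and $\Psi$ is an exp-polynomial function on $H$, with $V$ and $\Psi$ not both trivial.
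\end{itemize}
The modules of the EALA $L/\bigoplus_{m\ne0}\CC_m$ are those in $(1)$, and those in $(2)$ with $\Psi(t^k)=0$ for $0\ne k\in\rad$.
\end{st}

The two classes are disjoint. In (2), $\ell$ is bounded above on the degrees of each $M^\lambda$, while the nontrivial modules in (1) have vectors of every degree in their highest $\h$-weight space. Within (2), different data may give isomorphic modules.

\begin{st}{Corollary 5.6}Let $n\ge3$, and suppose that the $q_{ij}$ with $i<j$ are multiplicatively independent. Then the irreducible Harish-Chandra modules are those of Theorem $5.5(1)$. In particular, all of them are integrable and have zero central charges.
\end{st}
\begin{pf}
Here $\kappa(m,k)$ has infinite order whenever $m$ and $k$ are linearly independent. So no $\ell$ is admissible.
\end{pf}

{\bf Remark 5.7}\quad For $n=2$, every epimorphism $\ell$ is admissible, $A_0=H=\C[x^{\pm1}]$ and $N=1$. If $V$ is finite dimensional, the modules $M(V_\Psi)$ are quasifinite $\Z$-graded highest weight modules of the kind studied in [13] for $d=2$. If $V$ involves a cuspidal factor, then some pair of opposite real root vectors acts injectively on $M(\ell,V,\Psi)$. Such a module is neither integrable nor of highest weight, and it can have any central charge $\Psi(1)/d$.

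\sect{References}
{\small\parindent0pt\parskip2pt

[1] R. H\o egh-Krohn, B. Torr\'esani, Classification and construction of quasisimple Lie algebras, J. Funct. Anal. 89 (1990), 106--136.

[2] B. Allison, S. Azam, S. Berman, Y. Gao, A. Pianzola, Extended affine Lie algebras and their root systems, Mem. Amer. Math. Soc. 126 (1997), no. 603.

[3] S. Berman, Y. Gao, Y. Krylyuk, Quantum tori and the structure of elliptic quasi-simple Lie algebras, J. Funct. Anal. 135 (1996), 339--389.

[4] E. Neher, Lie tori, C. R. Math. Acad. Sci. Soc. R. Can. 26 (2004), 84--89.

[5] S. Fernando, Lie algebra modules with finite-dimensional weight spaces I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

[6] O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

[7] V. Futorny, A. Tsylke, Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras, J. Algebra 238 (2001), 426--441.

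[8] I. Dimitrov, D. Grantcharov, Classification of simple weight modules over affine Lie algebras, arXiv:0910.0688.

[9] S. Eswara Rao, A class of integrable modules for the core of EALA coordinatized by quantum tori, J. Algebra 275 (2004), 59--74.

[10] S. Eswara Rao, K. Zhao, Integrable representations of toroidal Lie algebras co-ordinatized by rational quantum tori, J. Algebra 361 (2012), 225--247.

[11] S. Rani, P. Batra, Integrable representations for toroidal Lie algebras co-ordinated by rational quantum torus, arXiv:2602.13779.

[12] S. Eswara Rao, K. Zhao, Highest weight irreducible representations of rank 2 quantum tori, Math. Res. Lett. 11 (2004), 615--628.

[13] W. Lin, Y. Su, Classification of quasifinite representations with nonzero central charges for type $A_1$ EALA with coordinates in quantum torus, arXiv preprint, 2007.

[14] V. Kac, A. Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, Comm. Math. Phys. 157 (1993), 429--457.

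[15] Y. Billig, K. Zhao, Weight modules over exp-polynomial Lie algebras, J. Pure Appl. Algebra 191 (2004), 23--42.

[16] R. Lu, K. Zhao, Classification of irreducible weight modules over higher rank Virasoro algebras, Adv. Math. 206 (2006), 630--656.

[17] V. Chari, A. Pressley, New unitary representations of loop groups, Math. Ann. 275 (1986), 87--104.

[18] H. Garland, The arithmetic theory of loop algebras, J. Algebra 53 (1978), 480--551.

[19] D. Britten, M. Lau, F. Lemire, Weight modules for current algebras, J. Algebra 440 (2015), 245--263.

[20] G. Krause, T. Lenagan, Growth of Algebras and Gelfand--Kirillov Dimension, revised edition, Amer. Math. Soc., 2000.

}
\end{document}
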